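\documentclass{amsart}
\usepackage[margin=95pt]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cW}{{\mathcal W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\begin{document}

\title[Integral points beyond a fixed field]
{Integral points beyond a fixed field : Siegel's Theorem for abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a curve with enough independent points at infinity (three suffice
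over $\Z$) has only finitely many integral points in all abelian fields of bounded
degree together, and that these points are computable. For cyclic fields of large
prime degree, we prove finiteness without independence whenever the Jacobian has
commutative endomorphism ring.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $U\subset\mathbb A^M$ be a smooth, geometrically irreducible, closed curve over
a number field $k$, with smooth completion $X$ and Jacobian $J$. Given a finite set
$S$ of places of $k$ that includes the archimedean ones, a point
$P\in U(\overline k)$ is \emph{$S$-integral} if its coordinates are integral at every
place not lying over $S$. If $X$ has positive genus, or at least three points at
infinity, then Siegel's Theorem asserts that each number field contains only finitely
many such points. This does not persist when the field varies, even with bounded
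degree. Indeed, after scaling the coordinates, the fibres over $\Z$ of a finite map
$U\to\mathbb A^1$ consist of integral points. The problem we consider is whether it
persists when the field ranges over the \emph{abelian} extensions of $k$ of a given
degree. This is an integral counterpart of the questions on diophantine stability in
cyclic extensions studied by Mazur and Rubin \cite{MR}.

Earlier results are confined to small degrees or to special curves. Runge's method,
in the form given by Bombieri \cite{Bom} (see also Levin \cite{Lev1}), is uniform in
the field, but requires $d+1$ points at infinity to treat totally real fields of
degree $d$. Levin \cite{Lev2} determined which curves have infinitely many integral
points of degree at most $d$ after enlarging $k$ and $S$; every curve does once $d$
is large. Among results which take the Galois group into account, Freitas, Kraus and
Siksek \cite{FKS} proved that $\lambda+\mu=1$ has solutions in units in only finitely
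many cyclic fields of each prime degree $\ell\neq3$. Rawson \cite{Raw} treated cyclic
cubic points, both rational and integral, on curves of higher genus. Viray and Vogt
\cite{VV} showed that a curve of rank zero with no rational point has finitely many
cyclic points of each large prime degree. There are also curves which, for local
reasons, have no abelian points at all \cite{Cl}. Finally, the height bounds on $U$
coming from linear forms in logarithms, or from the recently announced effective
forms of Vojta's conjecture (see the discussion in \cite{Mel}), depend on the field
through its discriminant, and so do not by themselves decide the problem. We make no
use of these bounds.

In this paper, we obtain an effective answer in every degree, under a condition on
the points at infinity that does not involve the degree. By the \emph{rank at
infinity} of $U$ we mean the rank of the subgroup of $J(k)$ generated by the
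$k$-rational divisors of degree zero supported on $X\setminus U$.

\begin{theorem}\label{thm-ab}
Suppose that $\End_k(J)=\Z$ and that the rank at infinity of $U$ exceeds $|S|$. Then,
for every $d$, there are only finitely many $S$-integral points
$P\in U(\overline k)$ such that $k(P)/k$ is abelian of degree at most $d$. Their
heights are bounded by an effectively computable constant depending only on $U$, $k$
and $d$.
\end{theorem}

For $k=\Q$ and $S=\{\infty\}$, three rational points at infinity with independent
differences suffice. One may, for instance, remove the origin and the independent
points $(0,0)$ and $(1,0)$ from the elliptic curve $y^2+y=x^3+x^2-2x$.
Theorem \ref{thm-gen} below is a version for arbitrary Galois groups and for
varieties of any dimension.

In large prime degree, no assumption on the rank is needed.

\begin{theorem}\label{thm-cyc}
Let $k=\Q$, and suppose that the points at infinity of $U$ form at least three Galois
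orbits. Suppose further that $\End_\Q(J)$ is commutative, or that $U$ has a
nonconstant invertible regular function defined over $\Q$. Then, for every
sufficiently large prime $\ell$, there are only finitely many $P\in U(\Qbar)$ with
algebraic integer coordinates such that $\Q(P)$ is cyclic of degree $\ell$.
\end{theorem}

The second hypothesis is automatic in genus zero and one, and holds for a general
curve of any genus. For large $\ell$, the finiteness theorem of \cite{FKS} is the
case $U=\mathbb P^1\setminus\{0,1,\infty\}$.

The proofs work with the point $x\in X^d$ formed by the conjugates of $P$. If the
rank at infinity is $\rho$, then $X^d$ carries $\rho d$ independent boundary divisors
that are algebraically equivalent to zero, while $x$ can approach the boundary at no
more than $d|S|$ places. Many real combinations of these divisors therefore have
small local height at \emph{every} place, and we show that this bounds the height of
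$x$. The main difficulty is to rule out exceptional subvarieties of $X^d$. We do so
by making the above count one character of the Galois group at a time.

Several ingredients have precedents. For units, a shortage of places was used to
produce combinations of small height by Bajpai \cite{Baj} and by Bajpai and Bennett
\cite{BB}, extending a pigeonhole argument of Vojta. The combination of real
subspaces, Ax's method, Siu's inequality and compactness is taken from Habegger's
proof of the bounded height theorem \cite{Hab}, and curvature forms were used for the
semiabelian case by K\"uhne \cite{Kuh}. Passing to all conjugates of a point is
familiar from Chabauty's method over number fields \cite{Sik}, and comparing a
multiplicity with a rank from the method of Dem'janenko and Manin.

The paper is arranged as follows. Section \ref{sec-height} contains a general height
inequality. In Section \ref{sec-ab}, we deduce from it a generalization of Theorem
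\ref{thm-ab}, and in Section \ref{sec-cyc} we prove Theorem \ref{thm-cyc}. Section
\ref{sec-end} discusses the hypotheses and the cases that remain open.

\section{Heights and Divisors at Infinity}\label{sec-height}

\subsection{Technical Preliminaries}

We regard $\Qbar$ as a subfield of $\C$. For a place $w$ of a number field $L$, we
let $|\cdot|_w$ extend a standard absolute value of $\Q$, and put
$n_w=[L_w:\Q_w]/[L:\Q]$. We use freely the standard properties of Weil functions
$\lambda_{D,w}$ and of the heights $h_D=\sum_w n_w\lambda_{D,w}$. The constants in
these properties are effectively computable (see \cite[Chapter 2]{BG}). We require
the following two results; for the first, see \cite[Theorem 2.2.15]{Laz}, and for the
second, \cite{Lia}.

\begin{theorem}[Siu]\label{siu}
Let $H$ and $H'$ be nef $\Q$-divisors on a projective variety of dimension $e$. If
$H^e>e\,H^{e-1}\cdot H'$, then $H-H'$ is big.
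\end{theorem}

\begin{theorem}[Liardet]\label{liardet}
An irreducible curve in $\mathbb G_m^2$ over $\Qbar$ which is not a translate of a
subtorus contains only finitely many points having a positive power in a given
finitely generated subgroup of $\mathbb G_m^2(\Qbar)$.
\end{theorem}

Throughout this section, $\cX$ is a smooth irreducible projective variety over
$\Qbar$, $\cB$ is an ample effective divisor, and $\cU=\cX\setminus\cB$. Let
$E_1,\ldots,E_s$ be divisors supported on $\cB$ and algebraically equivalent to zero.
Give $V=\R^s$ its Euclidean norm. For $a\in V$ and $x\in\cU(\Qbar)$, write
\[
E(a)=\sum_j a_jE_j,\qquad \lambda_w(x,a)=\sum_j a_j\lambda_{E_j,w}(x).
\]
Forming all our Weil functions from nonnegative Weil functions for the components of
$\cB$, we have
\begin{equation}\label{trivial}
|\lambda_w(x,a)|\le C_0\,\lVert a\rVert\,\lambda_{\cB,w}(x)
\end{equation}
for some positive integer $C_0$. For a subspace $W\subseteq V$, we define
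\[
\mu_W(x)=\sum_w n_w\max\{|\lambda_w(x,a)| \; : \; a\in W,\ \lVert a\rVert\le1\},
\]
the sum running over the places of any sufficiently large number field. We identify
a subspace with the orthogonal projection onto it, so that we may speak of compact or
semialgebraic sets of subspaces.

The bundle $\mathcal O(E_j)$ has a flat hermitian metric, unique up to a scalar. Let
$g_j$ be minus the logarithm of the norm of its canonical section, and put
$\omega_j=-2\partial g_j$. If $f$ is a local equation of $E_j$, then $g_j+\log|f|$ is
pluriharmonic and $\omega_j-df/f$ is regular. Thus $\omega_j$ is a closed rational
$1$-form on $\cX_\C$. Set $g_a=\sum a_jg_j$ and $\omega_a=\sum a_j\omega_j$. If
$Y\subseteq\cU$ is an irreducible closed subvariety and $F=\C(Y)$, we will say that
$W$ \emph{spans on $Y$} if the forms $\omega_a$, for $a\in W$, span $\Omega_{F/\C}$
over $F$.

Suppose that $W$ does not span on $Y$. The space $\mathcal D$ of $\C$-derivations of
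$F$ annihilated by these forms is then nonzero. Let $F_0$ be the field of elements
killed by $\mathcal D$. It is algebraically closed in $F$, and $F/F_0$ has
transcendence degree $m\ge1$. Choose a smooth projective variety $Z$ over
$\overline{F_0}$ with function field $F\otimes_{F_0}\overline{F_0}$, such that the
natural map $Z\to\cX_{\overline{F_0}}$ is a morphism. This map is birational onto its
image, which is not contained in $\cB$. Put
\[
R=\{a\in\Q^s \; : \; E(a)\text{ pulls back to the zero divisor on }Z\}.
\]
This space does not depend on the choice of $Z$. We call $(Z,R)$ the
\emph{obstruction} attached to $Y$ and $W$. The argument for the following lemma is
that of Ax \cite{Ax}.

\begin{lemma}\label{ax}
If $W$ does not span on $Y$, with obstruction $(Z,R)$, then the image of $W$ in
$V/(R\otimes\R)$ has dimension less than $m=\dim Z$.
\end{lemma}
\begin{proof}
Let $a_1,\ldots,a_m\in W$. Each $\xi\in\mathcal D$ is $F_0$-linear, and the images of
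the $\omega_{a_i}$ in the $m$-dimensional space $\Omega_{F/F_0}$ are killed by the
contraction $\iota_\xi$. As $\mathcal D\neq0$, they satisfy a nontrivial relation
$\sum c_i\omega_{a_i}=0$ over $F$. Choose one with as few terms as possible, and with
some $c_i=1$. The forms are closed, so the Lie derivative $d\iota_\xi+\iota_\xi d$
kills each of them. Applying it, we find that $\sum\xi(c_i)\omega_{a_i}=0$, and hence,
by minimality, that every $c_i$ lies in $F_0$. Taking residues along the prime
divisors of $Z$ now gives $\sum c_i\,E(a_i)|_Z=0$. The divisors $E(a_i)|_Z$ have real
coefficients, so they are linearly dependent over $\R$. Since the kernel of
$a\mapsto E(a)|_Z$ on $V$ is $R\otimes\R$, the lemma follows.
\end{proof}

\subsection{A height inequality}

\begin{prop}\label{height}
Let $Y\subseteq\cU$ be an irreducible closed subvariety over $\Qbar$, of dimension
$e\ge1$, and let $\cW$ be a compact set of subspaces of $V$, each of which spans on
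$Y$. Then there exist a proper closed subset $Y'\subset Y$ and positive constants
$c_1,c_2$ such that
\begin{equation}\label{mainineq}
h_\cB(x)\le c_1\,\mu_W(x)+c_2
\end{equation}
for all $x\in(Y\setminus Y')(\Qbar)$ and all $W\in\cW$. If $\cW$ is given as a
semialgebraic set over the real algebraic numbers, then $Y'$, $c_1$ and $c_2$ are
effectively computable.
\end{prop}

\begin{proof}
Consider tuples $\tau=(q,\delta,a_1,\ldots,a_e)$, where $q$ is a positive integer,
$\delta$ is a positive rational number and $a_j\in\Z^s$. Let $\overline Y$ be the
closure of $Y$ in $\cX$. Blow up the intersection of the positive and negative parts
of each $E(a_j)$, and resolve singularities. This gives a smooth projective variety
$\widetilde Y$, with a birational morphism to $\overline Y$, on which
\[
E(a_j)=H_j-H_j'
\]
with $H_j$ and $H'_j$ effective and of disjoint support. Put $H=H_1+\cdots+H_e$, and
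write $\cB$ also for the pullback of $\cB$. We call $\tau$ \emph{good} if a positive
multiple of $H-\delta q\cB$ is linearly equivalent to an effective divisor. We call it
\emph{adapted to $W$} if each $a_j/q$ is at distance less than $\delta/(2eC_0)$ from
the closed unit ball of $W$.

\textbf{Step 1:} A good tuple gives \eqref{mainineq} for all $W$ to which it is
adapted. Let $x\in Y(\Qbar)$ lie outside the image of the effective divisor in
question, and let $\tilde x\in\widetilde Y$ lie above $x$. Then
$\delta q\,h_\cB(x)\le h_H(\tilde x)+O(1)$. As $H_j$ and $H'_j$ are disjoint,
$\max\{\lambda_w(x,a_j),0\}$ is a Weil function for $H_j$. From \eqref{trivial}, we
thus have
\[
h_H(\tilde x)\le\sum_{j=1}^e\sum_w n_w|\lambda_w(x,a_j)|+O(1)
\le eq\,\mu_W(x)+\tfrac12\delta q\,h_\cB(x)+O(1).
\]
Hence $h_\cB(x)\le(2e/\delta)\,\mu_W(x)+O(1)$, where the implied constant is
independent of $x$ and $W$.

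\textbf{Step 2:} Every $W\in\cW$ has a good tuple adapted to it. Choose
$b_1^0,\ldots,b_e^0$ in the unit ball of $W$, and a closed ball $\Delta$ in the
smooth locus of $Y(\C)$ on which
$\omega_{b_1^0}\wedge\cdots\wedge\omega_{b_e^0}$ does not vanish. By continuity,
there are positive constants $\eta\le1$, $t_0$ and $\kappa$ such that, whenever
$\lVert b_j-b_j^0\rVert<\eta$ for all $j$,
\begin{equation}\label{volume}
|g_{b_j}|\le t_0\ \text{ on }\Delta\qquad\text{and}\qquad
\int_\Delta\bigwedge_{j=1}^e i\,\omega_{b_j}\wedge\overline{\omega_{b_j}}\ge\kappa.
\end{equation}
Fix a smooth convex function $\psi$ on $\R$, with $\psi(t)=\max\{t,0\}$ for large
$|t|$ and $\psi''>0$ on $[-t_0,t_0]$.

Let $q$ and $a_j$ be such that $b_j=a_j/q$ is within $\eta$ of $b^0_j$. On
$\widetilde Y(\C)$, the function $q\,\psi(g_{a_j}/q)$ equals $g_{a_j}$ near $H_j$,
vanishes near $H_j'$ and is smooth elsewhere. It is therefore minus the logarithm of
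the norm of the canonical section, for a smooth metric on $\mathcal O(H_j)$. The
curvature form of this metric is
\[
\frac{q}{4\pi}\,\psi''(g_{b_j})\; i\,\omega_{b_j}\wedge\overline{\omega_{b_j}},
\]
extended by zero across $H_j$ and $H_j'$. This form is semipositive, so $H_j$ is nef.
Since $\widetilde Y\to\overline Y$ is an isomorphism outside sets of measure zero,
\eqref{volume} yields
\[
H^e\ge H_1\cdots H_e\ge\kappa'q^e,
\]
where $\kappa'>0$ is independent of $q$ and of the $a_j$. On the other hand,
$\lVert a_j\rVert\le2q$, so that $Cq\cB-H$ is effective for some constant $C$,
likewise independent of $q$ and of the $a_j$. As $H$ and $\cB$ are nef,
\[
H^{e-1}\cdot\cB\le(Cq)^{e-1}\deg_\cB\overline Y.
\]
Fix a positive rational $\delta<\kappa'/(eC^{e-1}\deg_\cB\overline Y)$. By Theorem
\ref{siu}, $H-\delta q\cB$ is big for every such choice of $q$ and $a_j$. It remains
to take $\lVert a_j/q-b_j^0\rVert<\min\{\eta,\delta/(2eC_0)\}$.

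\textbf{Step 3:} The set of $W$ to which a given tuple is adapted is open. By
compactness, finitely many good tuples serve for all of $\cW$, and Step 1 proves the
first assertion. For the second, enumerate the pairs $(\tau,n)$ with $n\ge1$ and
$n\delta\in\Z$, and compute for each a model $\widetilde Y$ and the global sections of
$n(H-\delta q\cB)$. This lists good tuples, each with its effective divisor. Whether
those found so far serve for all of $\cW$ is a first-order statement about the real
numbers, and so is decidable by Tarski's theorem. By what we have proved, the search
terminates, and Step 1 then supplies $Y'$, $c_1$ and $c_2$.
\end{proof}

\section{Siegel's Theorem : abelian fields of bounded degree}\label{sec-ab}

In this section, $X$ is a smooth, geometrically irreducible projective variety over
$k$, of any dimension $n\ge1$. Let $B$ be an ample effective divisor over $k$, and fix
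a closed embedding of $U=X\setminus B$ in affine space over $k$. For
$P\in U(\overline k)$, put
\[
h(P)=\sum_w n_w\log^+\lVert P\rVert_w,\qquad
N_S(P)=\sum_{w\nmid S}n_w\log^+\lVert P\rVert_w,
\]
where $\lVert\cdot\rVert_w$ is the maximum norm. Thus $N_S(P)=0$ when $P$ is
$S$-integral. Each of $\lambda_{B,w}(P)$ and $\log^+\lVert P\rVert_w$ is at most a
constant multiple of the other, up to additive constants which vanish over all but
finitely many places of $k$.

Let $D_1,\ldots,D_\rho$ be divisors over $k$, supported on $B$ and algebraically
equivalent to zero. We will term them \emph{independent} if there is an abelian
subvariety $A\subseteq\Pic^0(X_{\overline k})$ such that
\begin{itemize}
\item the dual morphism $\alpha:X_{\overline k}\to A^\vee$ is finite, and
\item the Zariski closure of the group generated by $([D_1],\ldots,[D_\rho])$
contains $A^\rho$.
\end{itemize}

Given $P$, let $L$ be the normal closure of $k(P)/k$, let $G=\Gal(L/k)$, and let
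$S_L$ be the set of places of $L$ over $S$. For an irreducible complex representation
$\chi$ of $G$, put
\[
r_S(\chi)=\sum_{v\in S}\dim\chi^{G_v}-\dim\chi^G,
\]
where $G_v$ is a decomposition group at $v$. By Frobenius reciprocity, this is the
multiplicity of $\chi$ in $\C^{S_L}$ modulo the constants. Let $r_S(P)$ be the largest
value of $r_S(\chi)$ among those $\chi$ which occur in the permutation representation
on the conjugates of $P$. The main result of this section is as follows.

\begin{theorem}\label{thm-gen}
Suppose that $D_1,\ldots,D_\rho$ are independent, and let $d$ be a positive integer.
There are effectively computable constants $c_3$ and $c_4$, independent of $S$, such
that
\[
h(P)\le c_3\,N_S(P)+c_4
\]
for all $P\in U(\overline k)$ with $[k(P):k]\le d$ and $r_S(P)\le\rho-n$.
\end{theorem}

It suffices to treat points of degree exactly $d$, with conjugates $P_1,\ldots,P_d$,
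for which $G$ is a given group of permutations of $\{1,\ldots,d\}$. Let
$\pi_i:X^d\to X$ be the projections. We apply Section \ref{sec-height} with
\[
\cX=X^d,\qquad \cB=\sum_i\pi_i^*B,\qquad E_{ij}=\pi_i^*D_j,\qquad
V=\R^d\otimes\R^\rho,\qquad x=(P_1,\ldots,P_d),
\]
all Weil functions being pulled back from Weil functions on $X$ defined over $k$. The
group $G$ acts on $V$ through the first factor. Our first lemma does not require
independence.

\begin{lemma}\label{small}
For each such $P$, there is a $G$-stable subspace $W\subseteq V$ such that every
irreducible $\chi$ occurs at most $r_S(\chi)$ times in $(V/W)\otimes\C$, and such
that, for every $\varepsilon>0$,
\[
\mu_W(x)\le\varepsilon\,h(P)+c_5\,N_S(P)+c_6(\varepsilon).
\]
The constants $c_5$ and $c_6(\varepsilon)$ are effectively computable, and are
independent of $P$ and $S$.
\end{lemma}
\begin{proof}
The map $V\to\R^{S_L}$ given by $a\mapsto(\lambda_w(x,a))_w$ is $G$-equivariant. Let
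$W$ be the inverse image of the constants. Then $V/W$ embeds in $\R^{S_L}/\R$, which
gives the assertion on multiplicities. The functionals $\lambda_w(x,\cdot)$, for
$w\in S_L$, all agree on $W$. Taking maxima over the unit ball of $W$, we thus have
\begin{align*}
\mu_W(x)&=\max_a\Big|\sum_{w\in S_L}n_w\lambda_w(x,a)\Big|
+\sum_{w\notin S_L}n_w\max_a|\lambda_w(x,a)|\\
&\le\max_a\Big|\sum_{i,j}a_{ij}h_{D_j}(P)\Big|
+2C_0\sum_{w\notin S_L}n_w\lambda_{\cB,w}(x).
\end{align*}
The last sum is $O(N_S(P)+1)$. For every positive integer $b$, the divisors
$B\pm bD_j$ are ample, whence $|h_{D_j}|\le h_B/b+O_b(1)$. Taking $b$ large completes
the proof.
\end{proof}

We may suppose that $\rho\ge n$. Let $\cW$ be the set of $G$-stable subspaces $W$ for
which each irreducible representation occurs at most $\rho-n$ times in
$(V/W)\otimes\C$. In terms of the orthogonal projection $\Pi$ onto $W$, we are asking
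that $\Pi$ commute with $G$ and that
\[
\frac1{|G|}\sum_{g\in G}\overline{\operatorname{Tr}\chi(g)}\,
\operatorname{Tr}\big(g(1-\Pi)\big)\le\rho-n
\]
for each $\chi$. Hence $\cW$ is compact, and is semialgebraic over the real algebraic
numbers.

\begin{lemma}\label{linalg}
Let $W\in\cW$, and let $R_0\subseteq\R^d$ be any subspace, of codimension $u$. Then
the image of $W$ in $V/(R_0\otimes\R^\rho)$ has dimension at least $nu$.
\end{lemma}
\begin{proof}
We have $W^\perp\cong V/W$. Thus, for each irreducible $\chi$, the space
\[
M_\chi=\Hom_G(\chi,W^\perp\otimes\C)\subseteq\Hom_G(\chi,\C^d)\otimes\C^\rho
\]
has dimension at most $\rho-n$. It therefore projects injectively to some $\rho-n$ of
the $\rho$ summands on the right. If $T\subseteq\C^\rho$ is spanned by the remaining
$n$ coordinate vectors, then
\[
M_\chi\cap\big(\Hom_G(\chi,\C^d)\otimes T\big)=0.
\]
This is a Zariski open condition on the $n$-dimensional subspace $T$. The
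Grassmannian is irreducible and its real points are Zariski dense, so some
$T\subseteq\R^\rho$ satisfies the condition for all $\chi$ at once. For this $T$, we
have $W^\perp\cap(\R^d\otimes T)=0$. Hence $R_0^\perp\otimes T$ is an
$nu$-dimensional space of linear forms which vanish on $R_0\otimes\R^\rho$, and no
nonzero member of it vanishes on $W$.
\end{proof}

\begin{lemma}\label{spans}
If $D_1,\ldots,D_\rho$ are independent, then every $W\in\cW$ spans on every
irreducible closed subvariety of $U^d$.
\end{lemma}
\begin{proof}
Suppose not, and let $(Z,R)$ be the obstruction. We write $\pi_i$ also for the induced
maps $Z\to X$. Let $R_0$ be the space of $a\in\Q^d$ for which $\sum a_i\pi_i^*$
vanishes in $\Hom(A,\Pic^0Z)\otimes\Q$, and let $u$ be its codimension.

If $(a_{ij})\in R$ has integer entries, then the homomorphism
\[
\Pic^0(X)^\rho\to\Pic^0(Z),\qquad
(y_1,\ldots,y_\rho)\mapsto\sum_{i,j}a_{ij}\,\pi_i^*y_j
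\]
kills $([D_1],\ldots,[D_\rho])$, and so kills $A^\rho$. It follows that
$R\subseteq R_0\otimes\Q^\rho$. By Lemmas \ref{ax} and \ref{linalg}, we have
$\dim Z>nu$.

On the other hand, if $a\in R_0\cap\Z^d$, then the morphism
$\sum a_i\,\alpha\circ\pi_i:Z\to A^\vee$ induces zero on $\Pic^0$, and is therefore
constant. Choose $u$ coordinate vectors which form a basis of $\Q^d/R_0$. Up to a
constant, a positive multiple of each $\alpha\circ\pi_i$ is then an integral
combination of the $u$ corresponding maps. Since $\alpha$ is finite, the corresponding
projection $Z\to X^u$ is generically finite onto its image. Thus $\dim Z\le nu$, a
contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-gen} and \ref{thm-ab}}

By Lemma \ref{spans}, we may apply Proposition \ref{height} to $Y=U^d$, then to each
component of $Y'$ of positive dimension, and so on. The dimension drops at each stage,
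and we are left with a computable finite set of points. Inequality \eqref{mainineq}
therefore holds on all of $U^d(\Qbar)$, for all $W\in\cW$, with computable constants.
If $r_S(P)\le\rho-n$, the subspace furnished by Lemma \ref{small} belongs to $\cW$,
and so
\[
d\,h_B(P)=h_\cB(x)\le c_1\varepsilon\,h(P)+c_1c_5\,N_S(P)+c_1c_6(\varepsilon)+c_2.
\]
Since $h\ll h_B+1$, Theorem \ref{thm-gen} follows upon choosing $\varepsilon$ small
enough.

In the situation of Theorem \ref{thm-ab}, take $n=1$ and $B=X\setminus U$, and let
$\rho$ be the rank at infinity. Choose $D_1,\ldots,D_\rho$ with classes linearly
independent over $\Z$. Since $\End_k(J)=\Z$, every proper closed $k$-subgroup of
$J^\rho$ satisfies a nontrivial linear relation with integer coefficients. The $D_j$
are thus independent, with $A=J$. If $k(P)/k$ is abelian, then every $\chi$ has
dimension one, whence $r_S(P)\le|S|\le\rho-1$. Theorem \ref{thm-gen} now bounds $h(P)$
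effectively, and Northcott's theorem completes the proof of Theorem \ref{thm-ab}.

We note two further cases of Theorem \ref{thm-gen}. First, if the irreducible
representations of $G$ have dimension at most $b$, then $r_S(P)\le b|S|$. Theorem
\ref{thm-ab} therefore extends to dihedral extensions once the rank at infinity
exceeds $2|S|$. Second, let $X$ be an abelian variety of dimension $n$ with
$\End_k(X)=\Z$, let $\Theta$ be an ample effective divisor over $k$, and let
$Q_1,\ldots,Q_\rho\in X(k)$ be linearly independent, with $\rho\ge n+|S|$. If
$\Theta_j$ is the translate of $\Theta$ by $Q_j$, then the divisors $\Theta_j-\Theta$
are independent. The conclusion of Theorem \ref{thm-ab} thus holds for the complement
of $\Theta\cup\Theta_1\cup\cdots\cup\Theta_\rho$.

\section{Siegel's Theorem : cyclic fields of prime degree}\label{sec-cyc}

We now prove Theorem \ref{thm-cyc}. Lemma \ref{spans} is no longer available. We will
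instead show that there is no obstruction on those subvarieties in which our points
could accumulate.

Since there are at least three Galois orbits at infinity, there are two linearly
independent $\Q$-rational divisors $D_1$ and $D_2$ of degree zero supported at
infinity. Our hypotheses allow us to choose them so that one of the following holds.
In each case, we define a number field $k'$ which does not depend on $\ell$.

\begin{enumerate}
\item[(A)] The algebra $\mathcal E=\End_\Q(J)\otimes\Q$ is commutative, and the
classes $[D_1]$ and $[D_2]$ are not both torsion. Here $\mathcal E$ is a product of
number fields, and we let $k'$ contain a copy of each.
\item[(B)] The divisor $D_2$ is principal and $[D_1]$ is not torsion. We take $k'=\Q$.
\item[(C)] Each $D_j$ is the divisor of a function $u_j\in\Q(X)$. Choose a positive
integer $c$ such that the functions $c\,u_j^{\pm1}$ are polynomials in the coordinates
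with integer coefficients. The $u_j$ are multiplicatively independent modulo
constants. By Theorem \ref{liardet}, there are thus only finitely many
$Q\in U(\Qbar)$ for which both $u_j(Q)$ have a positive power in $\Z[1/c]^\times$. We
let $k'$ be a field over which all these points are defined.
\end{enumerate}

We will prove the theorem for every odd prime $\ell$ which is unramified in $k'$. For
such $\ell$, the fields $k'$ and $\Q(\zeta_\ell)$ are linearly disjoint.

We use the notation of Section \ref{sec-ab}, with $d=\ell$, $\rho=2$ and
$S=\{\infty\}$, and with $G=\Z/\ell\Z$ acting on $X^\ell$ by cyclic shifts. Identify
$\Q^\ell$ with $\Q[G]=\Q\nu\oplus I$, where $\nu$ is the sum of the group elements and
$I$ is the augmentation ideal. Each nontrivial character of $G$ maps $I$
isomorphically onto the field $\Q(\zeta_\ell)$. We have $V=\R[G]^2$.

\subsection{A relation in the group ring}

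Suppose that there are infinitely many points $P$ as in the theorem. For each, choose
a generator $\sigma$ of $\Gal(\Q(P)/\Q)$, and put
$x=(P,\sigma P,\ldots,\sigma^{\ell-1}P)$. Let $Y\subseteq U^\ell$ be an irreducible
component of positive dimension of the Zariski closure of these points over $\Qbar$.
The set $\mathcal P$ of those $x$ which lie in $Y$ is dense in $Y$.

Let $k_Y$ be a number field over which $Y$ is defined. By Siegel's Theorem, only
finitely many of our points have $\Q(P)\subseteq k_Y$. For the others, as $\ell$ is
prime, $\sigma$ extends to an automorphism of $\Qbar$ that fixes $k_Y$. This
automorphism preserves $Y$ and takes $x$ to its cyclic shift. It follows that $Y$ is
stable under $G$.

We have $r_S(\chi)\le1$ for every character $\chi$, and $r_S(1)=0$. Let $\cW_0$ be the
compact set of $G$-stable subspaces $W\supseteq V^G$ for which each character occurs at
most once in $(V/W)\otimes\C$. If every $W\in\cW_0$ spanned on $Y$, then Proposition
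\ref{height} and Lemma \ref{small} would bound the height on $\mathcal P$ outside a
proper closed subset of $Y$. By Northcott's theorem, this contradicts the density of
$\mathcal P$.

Some $W\in\cW_0$ thus fails to span on $Y$. Let $(Z,R)$ be the obstruction, with
$F_0\subset F=\C(Y)$ and $m=\dim Z$ as before. The group $G$ acts on $F$ and preserves
the set of forms $\omega_a$ with $a\in W$, and so it preserves $F_0$. Each of its
elements therefore extends to an automorphism of $F\otimes_{F_0}\overline{F_0}$ which
preserves $\overline{F_0}$. As $R$ does not depend on the model $Z$, it is a
$\Q[G]$-submodule of $\Q[G]^2$. Since $W\supseteq V^G$, Lemma \ref{ax} shows that
\begin{equation}\label{norms}
\text{if } m=1,\text{ then }\ \sum_i\pi_i^*D_1=\sum_i\pi_i^*D_2=0\ \text{ on }Z.
\end{equation}

\begin{lemma}\label{relation}
There is a pair $\theta=(\theta_1,\theta_2)\in R\cap I^2$ such that $\theta_1$ and
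$\theta_2$ are linearly independent over $\Q$.
\end{lemma}
\begin{proof}
Suppose first that $R\cap I^2=0$. The space $W\cap(I^2\otimes\R)$ has dimension at
least $\ell-1$ and injects into $V/(R\otimes\R)$. By Lemma \ref{ax}, $m=\ell$. But then
$Z\to X^\ell$ is surjective, so that $R=0$. As $\dim W\ge\ell+1$, this contradicts
Lemma \ref{ax}.

We may thus choose a nonzero $\theta\in R\cap I^2$. Suppose that
$\theta=(b_1\theta_0,b_2\theta_0)$ with $b_1,b_2\in\Z$ and $\theta_0\in I$, and put
$D=b_1D_1+b_2D_2\ne0$. Since $\theta_0$ generates the ideal $I$, the divisor
$\pi_i^*D$ on $Z$ does not depend on $i$. It is nonzero, because some $\pi_i$ is
nonconstant. Its positive part is $\pi_i^*D^+$, where $D^+$ is the positive part of
$D$. The ample divisor $\sum_i\pi_i^*D^+$ on $X^\ell$ therefore pulls back to
$\ell\,\pi_1^*D^+$. This divisor is big on $Z$ and comes from a curve, so $m=1$. Since
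$\sum_i\pi_i^*D=\ell\,\pi_1^*D\ne0$, we contradict \eqref{norms}.
\end{proof}

We fix such a pair, scaled so that its coordinates $\theta_{1,i}$ and $\theta_{2,i}$
are integers.

\subsection{Cases (A) and (B)}

The point
\[
y=\big(\theta_{1,i}[D_1]+\theta_{2,i}[D_2]\big)_{1\le i\le\ell}\in J(\Q)^\ell
\]
is not torsion, by the independence of $\theta_1$ and $\theta_2$. Let $\Gamma$ be the
identity component of the Zariski closure of the group generated by the cyclic shifts
of $y$. This is a nonzero $G$-stable abelian subvariety of $J^\ell$, defined over $\Q$,
on which the coordinates sum to zero. As the shifts of $\theta$ lie in $R$, the
homomorphism
\[
J^\ell\to\Pic^0(Z),\qquad (y_1,\ldots,y_\ell)\mapsto\sum_i\pi_i^*y_i
\]
vanishes on $\Gamma$.

We claim that there is a nonzero abelian subvariety $A\subseteq J$ with
\begin{equation}\label{contains}
\Gamma\supseteq\{(y_1,\ldots,y_\ell)\in A^\ell \; : \; y_1+\cdots+y_\ell=0\}.
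\end{equation}
In case (B), the shifts of $y$ span $I\otimes[D_1]$ over $\Q$, and we take for $A$ the
identity component of the closure of $\Z[D_1]$. In case (A),
$\Hom_\Q(J,\Gamma)\otimes\Q$ is a nonzero ideal of the commutative ring
$\mathcal E\otimes I$. By our choice of $\ell$, each field factor of $\mathcal E$
remains a field after tensoring with $I\cong\Q(\zeta_\ell)$. The ideal therefore
contains $\epsilon\otimes I$ for some nonzero idempotent $\epsilon\in\mathcal E$, and we
take for $A$ the image of a positive multiple of $\epsilon$ lying in $\End_\Q(J)$. This
proves the claim.

From \eqref{contains}, the maps $\pi_i^*$ all agree on $A$. If $\alpha:X\to A^\vee$ is
the dual morphism, which is nonconstant and hence finite, then each
$\alpha\circ\pi_i-\alpha\circ\pi_1$ is constant on $Z$. It follows that $m=1$ and that
$\pi_1$ is nonconstant. By \eqref{norms}, the map $\sum_i\pi_i^*$ vanishes on the
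Zariski closure $J'$ of the group generated by $[D_1]$ and $[D_2]$. Since
$\Gamma\subseteq (J')^\ell$, we have $A\subseteq J'$. But on $A$ this map equals
$\ell\,\pi_1^*$, which has finite kernel. This is the desired contradiction.

\subsection{Case (C)}

For $\gamma=(\gamma_1,\gamma_2)\in\Z[G]^2$, write
\[
u^\gamma=\prod_i(u_1\circ\pi_i)^{\gamma_{1,i}}(u_2\circ\pi_i)^{\gamma_{2,i}}.
\]
Let $\phi:U^\ell\to\mathbb G_m^{\ell+2}$ be given by the functions $u^{g\theta}$, for
$g\in G$, together with $u^{(\nu,0)}$ and $u^{(0,\nu)}$. Each $u^{g\theta}$ has trivial
divisor on $Z$, so its restriction to $Y$ lies in $F_0$. At a point of $\mathcal P$, the
last two functions give the norms of $u_1(P)$ and $u_2(P)$. Such a norm $N$ satisfies
$c^\ell N^{\pm1}\in\Z$, and so lies in a finite subset of $\Z[1/c]^\times$. These two
functions are therefore constant on $Y$, with values in $\Z[1/c]^\times$. We conclude
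that $\dim\phi(Y)\le\dim Y-m<\dim Y$. In particular, no point of $Y$ is isolated in its
fibre under $\phi$.

We next show that $Y$ contains a point of the form $(Q,\ldots,Q)$. If it does not, then
the Nullstellensatz expresses some positive integer $b$ as $f+f'$. Here $f$ and $f'$ are
polynomials over the integers of $k_Y$, with $f$ vanishing on $Y$, and with $f'$ in the
ideal generated by the differences of corresponding coordinates on the $\ell$ factors.
Let $x\in\mathcal P$. A prime $p$ that ramifies in $\Q(P)$ is totally ramified, so the
conjugates of $P$ are all congruent modulo the prime above $p$. Evaluating at $x$, we
find that $p\mid b$. This leaves finitely many fields $\Q(P)$, and Siegel's Theorem then
makes $\mathcal P$ finite, a contradiction.

Let, then, $(Q,\ldots,Q)\in Y(\Qbar)$. We have $u_j(Q)^\ell\in\Z[1/c]^\times$ for
$j=1,2$, whereby $Q\in U(k')$. In terms of a local parameter $t$ at $Q$ defined over
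$k'$, we may write
\[
\log\big(u_j/u_j(Q)\big)=\beta_jt^e+O(t^{e+1}),\qquad j=1,2,
\]
with $e\ge1$ and with $\beta_1,\beta_2\in k'$ not both zero. If $\chi$ is a nontrivial
character of $G$, then $\chi(\theta_1)$ and $\chi(\theta_2)$ lie in $\Q(\zeta_\ell)$ and
are linearly independent over $\Q$, and hence also over $k'$. Thus
$\chi(\beta_1\theta_1+\beta_2\theta_2)\neq0$ for every such $\chi$. It follows that the
shifts of $\beta_1\theta_1+\beta_2\theta_2$, together with $\nu$, span $\C^\ell$.

Now consider a complex point close to $(Q,\ldots,Q)$ and in the same fibre of $\phi$,
with local coordinates $t_1,\ldots,t_\ell$. Taking logarithms of the components of
$\phi$, we see that each of these spanning vectors pairs with
$(t_1^e,\ldots,t_\ell^e)$ to give $O(\max_i|t_i|^{e+1})$. Consequently
\[
\max_i|t_i|^e\ll\max_i|t_i|^{e+1},
\]
which forces every $t_i$ to vanish once the point is close enough. So $(Q,\ldots,Q)$ is
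isolated in its fibre. This contradiction completes the proof of Theorem \ref{thm-cyc}.

\section{Concluding remarks}\label{sec-end}

Over $\Z$, the rank condition in Theorem \ref{thm-ab} cannot be lowered. If $U$ is an
elliptic curve with two rational points removed, there is a function of degree two with
these points as its poles. Its fibres over $\Z$ give, after scaling the coordinates,
infinitely many quadratic integral points. In Theorem \ref{thm-cyc}, the example of
$\mathbb G_m$ shows that two orbits at infinity do not suffice in general. Some small
primes must also be excluded, since $\lambda+\mu=1$ is solvable in units in infinitely
many cyclic cubic fields (a result of Nagell; see \cite{FKS}).

Several cases lie beyond what we have proved. Our arguments do not apply to curves with
only one or two orbits at infinity, and our constants depend on the degree, so that
nothing follows for the maximal abelian extension as a whole. We do not know whether the
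second hypothesis of Theorem \ref{thm-cyc}, which enters only through \eqref{contains},
can be omitted. Finally, the bounds in Theorems \ref{thm-ab} and \ref{thm-gen} come from
a terminating algorithm rather than from a formula, and we make no claim of effectivity
for Theorem \ref{thm-cyc}.

\end{document}
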